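\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}, leftmargin=*, widest=iii}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\overline{\mathrm{Mix}}}
\newcommand{\AEnd}{\mathrm{AEnd}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Unitary mixing of states by endomorphisms of a C*-algebra}
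\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A state $\psi$ of a unital C*-algebra is more mixed than a state $\phi$ if it lies in the weak* closed convex hull of the unitary orbit of $\phi$. We determine the separable C*-algebras on which every such $\psi$ is a norm limit of states $\phi\circ\rho$, with $\rho$ an asymptotically inner endomorphism. They are exactly those whose traceable factor representations all generate McDuff factors or $\C$. For nuclear algebras in this class, every mixing operator is a strong limit of adjoints of endomorphisms. For simple nuclear algebras we obtain the equality $\psi=\phi\circ\rho$ whenever $\phi$ generates a properly infinite von Neumann algebra and $\psi$ has a separating GNS vector. Among simple traceless algebras this last property characterizes nuclearity.
\end{abstract}

\subjclass[2020]{46L30, 46L40}
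\keywords{States of C*-algebras, unitary mixing, asymptotically inner endomorphisms, McDuff factors}

\maketitle

\section{Introduction}

Uhlmann proposed to describe the irreversible changes of a quantum system by a pre-order on its states: a state becomes ``more mixed'' when it is conjugated by a unitary chosen at random. For matrix algebras this is majorization of density matrices, and for von Neumann algebras the theory is developed in \cite{AU}. Archbold, Robert and Tikuisis \cite{ART} brought the pre-order to general C*-algebras and studied its maximal elements. Related work treats mixtures of elements \cite{NRS,CRS} and the pre-order defined by elementary completely positive maps \cite{Mag}. Here we ask whether mixing can be carried out by a deterministic evolution of the system itself.

To state the question, let $A$ be a separable unital C*-algebra. The states more mixed than $\phi$ form the set $D_A(\phi)$, the weak* closed convex hull of the unitary orbit of $\phi$. Call an endomorphism $\rho$ of $A$ \emph{asymptotically inner} if there is a norm-continuous path of unitaries $(w_t)_{t\geq0}$ in $A$ such that $w_0=1$ and $\rho(a)=\lim_{t\to\infty}w_t^*aw_t$ in norm for all $a\in A$. Such a $\rho$ is the end result of a unitary evolution in which every observable converges. It is irreversible when it is not surjective. Writing $\AEnd(A)$ for the set of these endomorphisms, we ask when
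\begin{equation}\label{main}
D_A(\phi)=\overline{\{\phi\circ\rho:\rho\in\AEnd(A)\}}^{\,\|\cdot\|}\qquad\text{for every state }\phi .
\end{equation}
No convex hull is taken on the right, and the closure is in norm. For a matrix algebra the right side is only a unitary orbit.

We answer this question completely. Equality \eqref{main} holds if and only if every traceable factor representation of $A$ generates a McDuff factor or $\C$ (Theorem \ref{thmA}). In particular it holds for all simple C*-algebras without tracial states, nuclear or not, and for all infinite-dimensional simple nuclear C*-algebras. For nuclear $A$ the only obstruction is an irreducible representation of dimension greater than one whose image contains the compact operators. When there is none, one endomorphism serves for any finite family of functionals: the semigroup $\MM(A^*)$ of mixing operators of \cite{ART} is the strong closure of the adjoints of asymptotically inner endomorphisms (Theorem \ref{thmB}).

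The closure in \eqref{main} cannot be omitted. Call a state \emph{separating} if its GNS vector is separating for the von Neumann algebra of its GNS representation. Traces and KMS states are separating, and the separating states are norm dense. If $\phi$ is separating then so is every $\phi\circ\rho$. We prove that this is the only constraint when $A$ is simple and nuclear and $\pi_\phi(A)''$ is properly infinite: every separating state is then \emph{equal} to some $\phi\circ\rho$ (Theorem \ref{thmC}). For simple traceless algebras, this exact transport of states characterizes nuclearity (Theorem \ref{thmD}).

The closest earlier results belong to the line of work begun by Powers \cite{Pow}. Kishimoto, Ozawa and Sakai \cite{KOS} showed that pure states with the same GNS kernel are conjugate by an asymptotically inner automorphism. Futamura, Kataoka and Kishimoto \cite{FKK}, and then Giordano and Ng \cite{GN}, obtained versions for type III representations of simple nuclear algebras, up to quasi-equivalence. Kishimoto \cite{Kis} produced representations of a nuclear algebra by composing an irreducible one with an asymptotically inner endomorphism. We use the intertwining scheme of these papers, but our initial state is arbitrary. We also borrow the lifting of central sequences by quasicentral approximate units \cite{AP,KR}, Kirchberg's use of excision \cite{KP} in the form it takes for factors in \cite{CGNN}, and the idea from \cite{HHO} of replacing randomness by an auxiliary system in its tracial state.

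Section \ref{prelim} sets up Dixmier sets of maps into a von Neumann algebra. Section \ref{lifting} shows that the homomorphisms in such a set come from endomorphisms of $A$. Section \ref{mixing} characterizes \eqref{main}. Section \ref{exact} contains the exact results and depends only on Section \ref{prelim}.

\section{Preliminaries on Dixmier sets of maps}\label{prelim}

Throughout, $A$ is a separable unital C*-algebra and $M$ is a von Neumann algebra with separable predual. Homomorphisms are unital $*$-homomorphisms. We write (u)cp for (unital) completely positive, and often omit the sign $\circ$. For $T\colon A\to M$ and $v\in M$ we put $T^v=v^*T(\cdot)v$. For a homomorphism $\pi$ and $w\in A$ we abbreviate $\pi^{\pi(w)}$ to $\pi^w$. If $M$ is a factor, $K(M)$ is the norm-closed ideal generated by its finite projections, and $\Tr$ is its trace when it is semifinite. Standard facts on nuclearity, injectivity and semidiscreteness are used as in \cite{BO}.

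\subsection{Mixing operators and endomorphisms}
Following \cite{ART}, $\MM(A^*)$ is the point-weak* closure of the convex hull of the operators $\phi\mapsto\phi(u^*\cdot u)$, $u\in U(A)$. By compactness, $D_A(\phi)=\{S\phi:S\in\MM(A^*)\}$. Clearly $\rho^*\in\MM(A^*)$ for every $\rho\in\AEnd(A)$.

All our endomorphisms arise as follows. Let $F_1\subseteq F_2\subseteq\cdots$ be finite subsets of $A$ whose union has dense linear span, and let $w_1\in\exp(iA_\sa)$. Suppose that each $w_{n+1}w_n^*$ is a product of at most two unitaries $e^{ik}$, where $k\in A_\sa$ and $\|[k,a]\|\leq2^{-n}$ for $a\in F_n$. Since $\|e^{-itk}ae^{itk}-a\|\leq|t|\,\|[k,a]\|$, we can join the $w_n$ by exponential arcs and conclude that
\begin{equation}\label{limit}
\rho(a)=\lim_nw_n^*aw_n\quad\text{exists in norm, and }\rho\in\AEnd(A).
\end{equation}

\subsection{The Dixmier set of a homomorphism}
For a homomorphism $\pi\colon A\to M$, let $D(\pi)$ be the point-weak* closed convex hull of $\{\pi^u:u\in U(M)\}$. It is a compact convex set of ucp maps.

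\begin{lemma}\label{partial}
Let $s$ be a partial isometry in a von Neumann algebra $P$. Put $p=s^*s$ and $e=p\vee ss^*$. There are unitaries $u_n\in ePe$ such that $u_np\to s$ strongly. In particular, every isometry is a strong limit of unitaries.
\end{lemma}
\begin{proof}
Cutting by a central projection, we may assume that $p$ is finite or properly infinite. In the first case $e$ is finite, and $s$ extends to a unitary of $ePe$. In the second case $e\sim p$, and there are projections $q_n\uparrow p$ with $p-q_n\sim p$. Then $e-q_n\sim e\sim e-sq_ns^*$, so $sq_n$ extends to a unitary $u_n$ of $ePe$.
\end{proof}

\begin{lemma}\label{basic}
Let $\pi\colon A\to M$ be a homomorphism.
\begin{enumerate}
\item If $T\in D(\pi)$ and $V\in M$ is an isometry, then $T^V\in D(\pi)$. If $\sigma\in D(\pi)$ is a homomorphism, then $D(\sigma)\subseteq D(\pi)$.
\item A homomorphism $\sigma\in D(\pi)$ is the point-strong limit of a sequence $\pi^{u_n}$, $u_n\in U(M)$. If $\pi(A)''=M$, we may take $u_n\in\exp(iA_\sa)$.
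\item For each $S\in\MM(A^*)$ there is $T\in D(\pi)$ such that $S(f\pi)=fT$ for all $f\in M_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{partial}, and (iii) from the compactness of $D(\pi)$. For (ii), represent $M$ with a separating vector $\xi$. If $T=\sum_i\lambda_i\pi^{u_i}$ is a convex combination, then
\[
\sum_i\lambda_i\|(\pi^{u_i}(a)-\sigma(a))\xi\|^2=\langle T(a^*a)\xi,\xi\rangle-2\,\mathrm{Re}\langle T(a)\xi,\sigma(a)\xi\rangle+\|\sigma(a)\xi\|^2 .
\]
This tends to $0$ as $T\to\sigma$. Summing over a finite set of elements $a$, we find one $u_i$ that works for all of them. The last assertion follows from Kaplansky's density theorem.
\end{proof}

\subsection{Compressions}
If $M$ is properly infinite, every cp map $\beta\colon M_l\to M$ has the form
\begin{equation}\label{choi}
\beta(x)=Y^*(x\otimes1)Y\quad\text{for some column }Y\in M_{l,1}(M);
\end{equation}
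see \cite[Proposition 2.1]{Haa}. The next lemma is the corresponding statement for maps into $M_l$. The argument is Kirchberg's.

\begin{lemma}\label{excision}
Let $Q$ be either a properly infinite von Neumann algebra or the quotient $M/K(M)$ of an infinite factor. Let $B\subseteq Q$ be a simple infinite-dimensional C*-subalgebra containing $1$, and let $\alpha\colon B\to M_l$ be ucp. Then $b\mapsto\alpha(b)\otimes1$ is a point-norm limit of maps $b\mapsto X^*bX$ with $X\in M_{1,l}(Q)$.
\end{lemma}
\begin{proof}
Let $x\in M_l(Q)$ be positive and full. Some spectral projection $1_{(\epsilon,\infty)}$ of $x$ (in the second case, of a positive lift of $x$) is full. It is therefore properly infinite and equivalent to the unit. Hence $Z^*xZ=1$ for some $Z\in M_{l,1}(Q)$.

The formula $\hat\alpha((b_{ij}))=l^{-1}\sum_{i,j}\alpha(b_{ij})_{ij}$ defines a state on $M_l(B)$. It is a weak* limit of pure states \cite[11.2.4]{Dix}, so it can be excised \cite{AAP}. That is, given a finite set of elements $y$, there is a positive $e\in M_l(B)$ of norm one such that all $\|eye-\hat\alpha(y)e^2\|$ are small. Apply the first paragraph to $x=g(e)$, where $g\geq0$ is supported near $1$ and $g(1)=1$. Then $Z'=g(e)^{1/2}Z$ is an isometry with $eZ'$ close to $Z'$. So $Z'^*yZ'$ is close to $\hat\alpha(y)1$. Taking $y=e_{ij}\otimes b$ shows that the row $X=\sqrt l\,(Z'_1,\dots,Z'_l)$ gives the required approximation.
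\end{proof}

\section{From homomorphisms to endomorphisms}\label{lifting}

In this section $\pi\colon A\to M$ is a homomorphism with $\pi(A)''=M$. We represent $M$ in standard form on $H$ and fix a cyclic and separating unit vector $\xi$. The point-strong topology on the homomorphisms $A\to M$ is metrizable.

\begin{lemma}\label{local}
Let $\sigma\colon A\to M$ be a homomorphism, $F\subseteq A$ a finite set, and $\epsilon>0$. There is a point-strong neighbourhood $\cN$ of $\sigma$ with the following property. If $u,v\in U(A)$ and $\pi^u,\pi^v\in\cN$, then there is $k\in A_\sa$ such that
\[
\|[k,a]\|<\epsilon\quad(a\in F),\qquad\|\pi(e^{ik}u)\xi-\pi(v)\xi\|<\epsilon .
\]
\end{lemma}
\begin{proof}
Suppose not. Then there are $u_n,v_n\in U(A)$ such that $\pi^{u_n}\to\sigma$, $\pi^{v_n}\to\sigma$, and no $k$ works for the pair $u_n,v_n$. Fix a free ultrafilter $\omega$. The norm ultrapower $A_\omega$ has a natural representation $\pi_\omega$ on the Hilbert space ultrapower $H_\omega$. Put
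\[
N=\pi_\omega(A_\omega)'',\qquad P=N\cap\pi_\omega(A)',\qquad\eta=(\pi(u_n)\xi)_n,\qquad\zeta=(\pi(v_n)\xi)_n .
\]
The diagonal action of $M'$ lies in $N'$. For $a\in A$ we have
\begin{equation}\label{etazeta}
\pi_\omega(a)\eta=(\pi(u_n)\sigma(a)\xi)_n,\qquad\pi_\omega(a)\zeta=(\pi(v_n)\sigma(a)\xi)_n .
\end{equation}

Let $p\in N$ be the projection onto $\overline{N'\eta}$. Since $M'\xi$ is dense in $H$, \eqref{etazeta} shows that $\pi_\omega(a)\eta\in\overline{M'\eta}\subseteq pH_\omega$. Thus $pH_\omega$ is invariant under $\pi_\omega(A)$, that is, $p\in P$. Let $s=\pi_\omega((v_nu_n^*)_n)\,p$. Then $s\eta=\zeta$, and $[s,\pi_\omega(a)]\eta=0$ by \eqref{etazeta}. This commutator lies in $Np$, so it is zero. Hence $s$ is a partial isometry in $P$. The projection $e=p\vee ss^*\in P$ has range $\overline{N'\eta+N'\zeta}$. By Lemma \ref{partial} there is a self-adjoint $h\in ePe$ with $\|e^{ih}\eta-\zeta\|<\epsilon$.

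By Kaplansky's theorem, there are self-adjoint elements of $A_\omega$ of norm at most $\|h\|$ that send $\eta$ and $\zeta$ arbitrarily close to $h\eta$ and $h\zeta$. Making a nearly optimal choice in each coordinate, we get a self-adjoint $k_0\in A_\omega$ with $\pi_\omega(k_0)\eta=h\eta$ and $\pi_\omega(k_0)\zeta=h\zeta$. It follows that $\pi_\omega(k_0)e=h=e\pi_\omega(k_0)$. So $x\mapsto\pi_\omega(x)e$ is a $*$-homomorphism on $C^*(A,k_0)$, and its kernel $J$ contains $[k_0,a]$ for all $a\in A$.

Take $f$ far out in an approximate unit of $J$ that is quasicentral in $C^*(A,k_0)$, and put $k=(1-f)k_0(1-f)$. Then $\|[k,a]\|<\epsilon$ for $a\in F$, and $\pi_\omega(k)e=h$. Hence $\|\pi_\omega(e^{ik})\eta-\zeta\|<\epsilon$. If $(k_n)_n$ is a self-adjoint representative of $k$, then $k_n$ works for $u_n,v_n$ for $\omega$-almost all $n$. This is a contradiction.
\end{proof}

\begin{theorem}\label{lift}
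Let $\sigma\in D(\pi)$ be a homomorphism, $f_1,\dots,f_m\in M_*$, and $\epsilon>0$. There is $\rho\in\AEnd(A)$ such that $\|f_j\pi\rho-f_j\sigma\|<\epsilon$ for all $j$.
\end{theorem}
\begin{proof}
Let $0<\delta\leq1$, and let $(F_n)$ be an increasing sequence of finite sets with dense union in $A$. Choose neighbourhoods $\cN_n$ as in Lemma \ref{local} for $F_n$ and $2^{-n}\delta$, decreasing and forming a base at $\sigma$. By Lemma \ref{basic} (ii) there are $u_n\in\exp(iA_\sa)$ with $\pi^{u_n}\in\cN_n$. Let $k_n$ be given by Lemma \ref{local} for the pair $u_n,u_{n+1}$. Put $w_1=u_1$ and $w_{n+1}=e^{ik_n}w_n$, and define $\rho$ by \eqref{limit}.

The unitaries $r_n=\pi(w_n^*u_n)$ satisfy $r_1=1$ and
\[
\|r_{n+1}\xi-r_n\xi\|=\|\pi(u_{n+1})\xi-\pi(e^{ik_n}u_n)\xi\|<2^{-n}\delta .
\]
So they converge strongly to an isometry $V\in M$ with $\|V\xi-\xi\|\leq\delta$. Passing to the limit in $\pi(w_n^*aw_n)r_n=r_n\pi^{u_n}(a)$ gives $\pi\rho(a)V=V\sigma(a)$. Write $f_j=\langle\,\cdot\,\xi_j,\xi_j'\rangle$. Then $f_j\sigma=\langle\pi\rho(\cdot)V\xi_j,V\xi_j'\rangle$. Since $M'\xi$ is dense, $V$ moves the vectors $\xi_j,\xi_j'$ as little as we wish once $\delta$ is small.
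\end{proof}

\section{Mixing by endomorphisms}\label{mixing}

A factor representation $\pi$ of $A$, with $M=\pi(A)''$, is \emph{traceable} if $\pi(A)\cap K(M)\neq0$. Equivalently, $M$ is semifinite and $\pi(A)$ contains a non-zero positive element of finite trace. A factor $M$ is \emph{McDuff} if $M\cong M\vt R$, where $R$ is the hyperfinite II$_1$ factor.

By Theorem \ref{lift}, our task is to approximate the maps in $D(\pi)$ by homomorphisms in $D(\pi)$, with respect to the seminorms $T\mapsto\|fT\|$, $f\in M_*$. Let $E(\pi)$ be the set of maps in $D(\pi)$ that can be so approximated. It is closed for these seminorms.

\subsection{Factor representations}
In this subsection $M=\pi(A)''$ is a factor, $K=K(M)$, and $I=\pi^{-1}(K)$. We regard maps on $A/I$ as maps on $A$.

\begin{lemma}\label{convex}
If $M$ is McDuff, then $E(\pi)$ is convex.
\end{lemma}
\begin{proof}
Write $M=M_0\vt\overline{\bigotimes}_{j\geq1}(M_2,\tr)$. Let $\kappa_n\colon M\otimes M_2\to M$ be the isomorphism that inserts the new copy of $M_2$ in place $n$ and shifts the places $j\geq n$ to the right. For $f\in M_*$ we have $\|f\kappa_n-f\otimes\tr\|\to0$. Indeed, the difference is eventually zero if $f$ is tracial on all but finitely many places and is a product with the rest, and such $f$ are dense.

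Cyclic permutations of the places $n,\dots,n'$ are inner automorphisms of $M$. As $n'\to\infty$ they converge point-strongly to $x\mapsto\kappa_n(x\otimes1)$, since all these maps preserve a faithful normal product state. So $\kappa_n(\pi\otimes1)\in D(\pi)$. Let $\sigma_1,\sigma_2\in D(\pi)$ be homomorphisms. By Lemma \ref{basic} (ii), $\mathrm{diag}(\sigma_1,\sigma_2)\in D(\pi\otimes1)$. Hence the homomorphisms $\kappa_n\,\mathrm{diag}(\sigma_1,\sigma_2)$ lie in $D(\pi)$. They converge to $(\sigma_1+\sigma_2)/2$ in our seminorms. Thus $E(\pi)$ is closed and midpoint convex.
\end{proof}

\begin{lemma}\label{absorb}
Suppose that $M$ is infinite. Let $v\in K$, let $\alpha\colon A/I\to M_l$ be ucp, and let $\beta\colon M_l\to M$ be cp with $v^*v+\beta(1)=1$. Then $T=\pi^v+\beta\alpha$ belongs to $E(\pi)$.
\end{lemma}
\begin{proof}
We first show that $T\in D(\pi)$. Let $F=F^*\subseteq A$ be a finite set containing $1$, and let $\epsilon>0$. Extend $\alpha$ to a ucp map on the simple algebra $M/K\supseteq A/I$. By Lemma \ref{excision}, there is a row $X\in M_{1,l}(M)$ such that $X^*\pi(a)X-\alpha(a)\otimes1$ is at distance less than $\epsilon$ from $M_l(K)$ for $a\in F$. The entries of $v^*\pi(a)X$ also lie in $K$. Any finitely many elements of $K$ are almost annihilated on the right by a single isometry of $M$. Multiplying the entries of $X$ on the right by such an isometry, we get
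\[
\|X^*\pi(a)X-\alpha(a)\otimes1\|<\epsilon,\qquad\|v^*\pi(a)X\|<\epsilon\qquad(a\in F).
\]
With $Y$ as in \eqref{choi} and $V=v+XY$, it follows that $\|\pi^V(a)-T(a)\|<3\epsilon$ for $a\in F$. In particular $V$ is close to an isometry. So $T\in D(\pi)$ by Lemma \ref{basic} (i).

Next we dilate $T$. Take a Stinespring dilation $\theta_0\colon A/I\to B(\ell^2)$ of $\alpha$, and put $\theta=\theta_0\otimes1\colon A\to B(\ell^2)\vt M\cong M$. By \eqref{choi}, $\beta\alpha=\theta^W$ for some $W\in M$. Let $P_n\uparrow1$ be finite rank projections of $B(\ell^2)$, regarded as elements of $M$. Fix a state $\chi$ of $A/I$.

Suppose that $M$ is semifinite. Choose isometries $s_1,s_2\in M$ with $s_1s_1^*+s_2s_2^*=1$, and finite projections $p_n\uparrow1$. Put
\[
\sigma=s_1\pi(\cdot)s_1^*+s_2\theta(\cdot)s_2^*,\qquad q_n=s_1p_ns_1^*+s_2P_ns_2^* .
\]
The maps $\sigma^{q_n}+\chi(\cdot)(1-q_n)$ are of the form treated in the first paragraph, with $p_ns_1^*$ in place of $v$. They converge to $\sigma$, so $\sigma\in D(\pi)$. Moreover $T=\sigma^V$ for the isometry $V=s_1v+s_2W$. If $M$ is of type III then $v=0$, and the same holds with $\sigma=\theta$, $q_n=P_n$ and $V=W$.

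Finally, take unitaries $u_n\to V$ strongly. Then $\|f\sigma^{u_n}-fT\|\to0$ for all $f\in M_*$.
\end{proof}

\begin{proposition}\label{factor}
Suppose that $\pi$ is not traceable, or that $M$ is McDuff or $\C$. Let $T\in D(\pi)$, $f_1,\dots,f_m\in M_*$ and $\epsilon>0$. Assume either
\begin{enumerate}[label=\rm{(\alph*)}]
\item that $m=1$ and $f_1$ is a state, or
\item that $A$ is nuclear.
\end{enumerate}
Then there is a homomorphism $\sigma\in D(\pi)$ with $\|f_j\sigma-f_jT\|<\epsilon$ for all $j$.
\end{proposition}
\begin{proof}
The case $M=\C$ is trivial. Otherwise we shall find a ucp map $\Gamma\colon A\to A$ such that $T\Gamma\in E(\pi)$ and $\|\psi_j\Gamma-\psi_j\|<\epsilon$, where $\psi_j=f_jT$. This suffices.

Suppose first that $M$ is infinite, so that $I\neq A$. Let $z\in A^{**}$ be the central support of $I$, and put $\psi_j''=\psi_j((1-z)\,\cdot\,)$. There are ucp maps $\alpha\colon A/I\to M_l$ and $\beta\colon M_l\to A$ with
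\[
\|\psi_j''\beta\alpha-\psi_j''\|<\epsilon\qquad(1\leq j\leq m).
\]
In case (a), take $l=1$ and a state $\alpha$ of which $\psi_1''$ is a multiple. In case (b), the algebra $(1-z)A^{**}$ is semidiscrete. Its identity map is thus a point-weak* limit of normal ucp maps that factor through matrix algebras. After taking convex combinations, their preduals converge to the identity in the point-norm topology. It remains to approximate the second map in such a factorization by ucp maps $M_l\to A$, in the point-weak* topology.

If $\pi$ is not traceable, then $I=\ker\pi$ and $\psi_j''=\psi_j$. Take $\Gamma=\beta\alpha$. Then $T\Gamma\in E(\pi)$ by Lemma \ref{absorb} with $v=0$.

If $\pi$ is traceable, then $I$ has an approximate unit of positive contractions $b$ with $\Tr\,\pi(b)<\infty$. Put $c=(1-b^2)^{1/2}$ and
\[
\Gamma(a)=bab+c\,\beta\alpha(a)\,c .
\]
Along the approximate unit, $b\to z$ and $c\to1-z$ strongly in $A^{**}$. So we can fix $b$ with $\|\psi_j\Gamma-\psi_j\|<\epsilon$ for all $j$. If $M$ is finite, we take instead $b=1$ and $\Gamma=\mathrm{id}$. In both cases $\pi^u\Gamma\in E(\pi)$ for all $u\in U(M)$; for infinite $M$ this is Lemma \ref{absorb} with $v=\pi(b)u$. By Lemma \ref{convex}, $S\Gamma\in E(\pi)$ for every $S$ in the convex hull $\mathcal C$ of the maps $\pi^u$.

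Let $f=\Tr(h\,\cdot\,)$ with $h\in M\cap L^1(M)$; such functionals are dense in $M_*$. We claim that $\{fS\Gamma:S\in\mathcal C\}$ is relatively weakly compact in $A^*$. The second summand of $\Gamma$ contributes a bounded subset of a finite-dimensional space. The first contributes functionals
\[
a\mapsto\Tr\big(\pi(b)h'\pi(b)\pi(a)\big),\qquad h'\in M,\quad\|h'\|\leq\|h\|.
\]
The map $h'\mapsto\pi(b)h'\pi(b)$ is weak*-to-weak continuous from $M$ to $L^1(M)$, which proves the claim. Now take $S_n\in\mathcal C$ converging to $T$. Then $fS_n\Gamma\to fT\Gamma$ weak*, and hence weakly. By Mazur's theorem, convex combinations converge in norm, for finitely many $f$ at once. Therefore $T\Gamma\in E(\pi)$.
\end{proof}

\subsection{The obstruction}

\begin{lemma}\label{onto}
Let $N$ be a finite factor with separable predual that is not McDuff. If $\theta\colon N\to N$ is a point-$\|\cdot\|_2$ limit of inner automorphisms, then $\theta$ is surjective.
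\end{lemma}
\begin{proof}
This is clear for matrix algebras, so let $N$ be of type II$_1$. By McDuff's theorem \cite{McD}, any two central sequences of $N$ commute asymptotically. So for $\epsilon>0$ there are a finite set $F\subseteq N$ and $\delta>0$ such that any two unitaries that commute with $F$ up to $\delta$ commute with each other up to $\epsilon$, in the $2$-norm.

Write $\theta(x)=\lim_nu_n^*xu_n$. Fix $k$ so large that $c_n=u_nu_k^*$ commutes with $F$ up to $\delta$ for all $n\geq k$. Put $\theta'(x)=u_k\theta(x)u_k^*=\lim_nc_n^*xc_n$. Then $\|\theta'(c_n)-c_n\|_2\leq\epsilon$ for $n\geq k$. For a contraction $x$ we have $x=\lim_nc_n\theta'(x)c_n^*$, and $c_n\theta'(x)c_n^*$ is within $2\epsilon$ of $\theta'(c_nxc_n^*)$. Thus every contraction is within $2\epsilon$ of $\theta'(N)$, and so also of its unitary conjugate $\theta(N)$. Since $\epsilon$ is arbitrary and $\theta(N)$ is a von Neumann subalgebra, $\theta(N)=N$.
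\end{proof}

\begin{proposition}\label{obstruction}
Let $\pi$ be a traceable factor representation such that $M=\pi(A)''$ is not McDuff. Let $0\neq e\leq e'$ be finite projections in $M$, and let $\phi$ and $\psi$ be the states of $A$ with densities $e/\Tr(e)$ and $e'/\Tr(e')$. Then $\psi\in D_A(\phi)$, but
\[
\|\phi\rho-\psi\|\geq1-\Tr(e)/\Tr(e')\qquad\text{for all }\rho\in\AEnd(A).
\]
\end{proposition}
\begin{proof}
The first assertion follows from Dixmier's approximation theorem in $e'Me'$ and Kaplansky's theorem.

Let $\rho(a)=\lim_nw_n^*aw_n$. Then also $a=\lim_nw_n\rho(a)w_n^*$, so lower semicontinuity gives $\Tr\,\pi\rho=\Tr\,\pi$ on $A_+$. Let $\mathfrak n=\{a\in A:\Tr\,\pi(a^*a)<\infty\}$. The closure of $\pi(\mathfrak n)$ in $L^2(M)$ is a non-zero sub-bimodule, so it is all of $L^2(M)$. For $a\in\mathfrak n$, the vectors $\pi(w_n^*aw_n)$ converge weakly in $L^2(M)$ to $\pi\rho(a)$, which has the same $2$-norm. So they converge in $2$-norm. Hence the unitary operators $x\mapsto\pi(w_n)^*x\pi(w_n)$ converge strongly to an isometry $\theta$ of $L^2(M)$. It is a $*$-homomorphism on $M\cap L^2(M)$, and $\theta\pi=\pi\rho$ on $\mathfrak n$.

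Put $q=\theta(e')$. The projections $q_n=\pi(w_n)^*e'\pi(w_n)$ tend to $q$ in $2$-norm, and $q_n\sim e'\sim q$. So there are partial isometries $y_n$ from $q$ to $q_n$ with $\|y_n-q\|_2\to0$. Let $y$ be a partial isometry from $e'$ to $q$. The elements $U_n=\pi(w_n)y_ny$ are unitaries of $e'Me'$, and $U_n^*xU_n\to y^*\theta(x)y$ for $x\in e'Me'$. Since $M$ is an amplification of $e'Me'$, the latter is not McDuff. By Lemma \ref{onto}, $\theta(e'Me')=qMq$.

Let $r\leq q$ be the range projection of $qe$. Then $\Tr(r)\leq\Tr(e)$ and $(q-r)e=0$. Write $q-r=\theta(x)$ with $x\leq e'$ a projection, so that $\Tr(x)\geq\Tr(e')-\Tr(e)$. Approximate $x$ in $2$-norm by $\pi(a)$, with $a\in\mathfrak n$ self-adjoint. Truncating $a$ by functional calculus, we may assume that $0\leq a\leq1$. Then $\phi\rho(a)$ is close to $\Tr(e\theta(x))/\Tr(e)=0$, while $\psi(a)$ is close to $\Tr(x)/\Tr(e')$.
\end{proof}

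\subsection{The general case}

\begin{theorem}\label{thmA}
Let $A$ be a separable unital C*-algebra. The following are equivalent:
\begin{enumerate}
\item For every state $\phi$, the set $\{\phi\circ\rho:\rho\in\AEnd(A)\}$ is norm dense in $D_A(\phi)$.
\item Every traceable factor representation of $A$ generates a McDuff factor or $\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). A semifinite factor other than $\C$ has non-zero finite projections $e\lneq e'$. Apply Proposition \ref{obstruction}.

(ii)$\Rightarrow$(i). We prove the following statement, which also covers the next theorem. Let $S\in\MM(A^*)$, $\phi_1,\dots,\phi_m\in A^*$ and $\epsilon>0$. Assume either that $m=1$ and $\phi_1$ is a state, or that $A$ is nuclear. Then there is $\rho\in\AEnd(A)$ with $\|\phi_j\rho-S\phi_j\|<2\epsilon$ for all $j$.

Let $\pi$ be the GNS representation of a state whose folium spans a space containing all the $\phi_j$; in the first case take the state $\phi_1$. Put $M=\pi(A)''$ and write $\phi_j=f_j\pi$ with $f_j\in M_*$. By Lemma \ref{basic} (iii), $S\phi_j=f_jT$ for some $T\in D(\pi)$. Take the central decomposition of the chosen state, with central measure $\mu$:
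\[
M=\int^\oplus M_x\,d\mu(x),\qquad\pi=\int^\oplus\pi_x\,d\mu(x),\qquad f_j=\int f_{j,x}\,d\mu(x).
\]
For almost all $x$, the algebra $M_x=\pi_x(A)''$ is a factor, and in the first case $f_{1,x}$ is a state. After amplification, all $M_x$ act on one separable Hilbert space $H_0$. Fix unitaries $u_n\in M$ whose fibres $u_{n,x}$ are strongly dense in $U(M_x)$ for almost all $x$.

By convexity, $T$ is the point-strong limit of a sequence of convex combinations of maps $\pi^u$. A subsequence converges in almost every fibre, on a countable dense subset of $A$ and hence on $A$. Thus $T=\int^\oplus T_x\,d\mu(x)$ with $T_x\in D(\pi_x)$. By Proposition \ref{factor} and Lemma \ref{basic} (ii), for almost every $x$ there is a homomorphism $\sigma_x\colon A\to B(H_0)$ such that
\[
\sigma_x\in\overline{\{\pi_x^{u_{n,x}}:n\geq1\}}^{\,\text{point-strong}},\qquad\|f_{j,x}\sigma_x-f_{j,x}T_x\|\leq\epsilon\quad(1\leq j\leq m).
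\]
The homomorphisms $A\to B(H_0)$ form a Polish space. Off a null set of $x$, both conditions are Borel in $(x,\sigma_x)$, since they can be tested on a countable dense subset of $A$. By the Jankov--von Neumann selection theorem \cite[18.1]{Kec}, we can choose $\sigma_x$ measurably. Put $\sigma=\int^\oplus\sigma_x\,d\mu(x)$. Then $\|f_j\sigma-f_jT\|\leq\epsilon$.

Fix a compatible metric on the Polish space above. For $k\geq1$, let $n(x)$ be the least $n$ for which $\pi_x^{u_{n,x}}$ is within $1/k$ of $\sigma_x$, and let $v_k\in U(M)$ have fibres $u_{n(x),x}$. By dominated convergence $\pi^{v_k}\to\sigma$, so $\sigma\in D(\pi)$. Theorem \ref{lift} now provides $\rho$.
\end{proof}

\begin{theorem}\label{thmB}
Let $A$ be a separable, unital, nuclear C*-algebra. The following are equivalent:
\begin{enumerate}
\item $\MM(A^*)$ is the closure of $\{\rho^*:\rho\in\AEnd(A)\}$ in the strong operator topology of $B(A^*)$.
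\item Equality \eqref{main} holds.
\item No irreducible representation of $A$ of dimension greater than one contains the compact operators in its image.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) follows from Theorem \ref{thmA}. Assume (iii). A traceable factor representation of dimension greater than one that does not generate $\C$ then generates an injective factor of type II. Such a factor is McDuff by Connes' theorem \cite{Con}. So (i) follows from the statement established in the proof of Theorem \ref{thmA}.
\end{proof}

\begin{example}
If $A$ is simple, its traceable factor representations are those given by its extreme tracial states. So \eqref{main} holds if $A$ has no tracial state, or if $A$ is nuclear and infinite-dimensional. It fails for the reduced C*-algebra of a non-abelian free group, whose group factor is not McDuff.
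\end{example}

Recall from \cite{ART} that $\phi$ is \emph{maximally mixed} if $\phi\in D_A(\psi)$ for all $\psi\in D_A(\phi)$, and that every $D_A(\phi)$ contains such a state. These states now have a dynamical description.

\begin{corollary}
Suppose that $A$ satisfies the conditions of Theorem \ref{thmA}. Then every state is carried arbitrarily close, in norm, to a maximally mixed state by some $\rho\in\AEnd(A)$. A state $\phi$ is maximally mixed if and only if
\[
\inf\{\|\phi\rho\rho'-\phi\|:\rho'\in\AEnd(A)\}=0\qquad\text{for all }\rho\in\AEnd(A).
\]
\end{corollary}
\begin{proof}
The first assertion and the ``only if'' part are immediate from \eqref{main}. For the converse, let $\psi\in D_A(\phi)$. We have $\|\psi\rho'-\phi\|\leq\|\psi-\phi\rho\|+\|\phi\rho\rho'-\phi\|$. Choosing first $\rho$ and then $\rho'$ makes this arbitrarily small, so $\phi\in D_A(\psi)$.
\end{proof}

\section{Simple nuclear C*-algebras}\label{exact}

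We now remove the closure from \eqref{main}. The proof has two steps. A state weak* close to $\psi$ can be carried exactly to $\psi$ by a ucp map close to the identity. Such a map can in turn be imitated by almost central unitaries.

The first step is a form of state-preserving finite rank approximation. Eckhardt \cite{Eck} showed that approximations of this kind need not exist for a state that is merely faithful.

\begin{lemma}\label{correct}
Let $A$ be simple and nuclear, $\psi$ a separating state, $F\subseteq A$ a finite set, and $\delta>0$. There is a weak* neighbourhood $\cN$ of $\psi$ in the state space such that for every $\phi\in\cN$ there is a ucp map $\gamma\colon A\to A$ with $\phi\gamma=\psi$ and $\|\gamma(a)-a\|<\delta$ for $a\in F$.
\end{lemma}
\begin{proof}
Call a map $A\to A^{**}$ \emph{$\psi$-bounded} if it is a composite $\beta\alpha$ of cp maps through a finite-dimensional C*-algebra $B$, where $g\alpha\leq C\psi$ for some faithful state $g$ of $B$ and some $C>0$. These maps form a convex cone. For such a factorization and $t>0$,
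\begin{equation}\label{order}
g'\alpha\leq\psi\beta\alpha+t\psi\quad\text{for all }g'\in B^*_+\text{ close enough to }\psi\beta,
\end{equation}
because then $g'-\psi\beta\leq(t/C)g$.

Identify $N=\pi_\psi(A)''$ with $zA^{**}$ for a central projection $z$. The state $\psi$ is faithful on $N$, and $A$ embeds in $N$ by simplicity. We claim that the inclusion $A\to A^{**}$ is a point-weak* limit of $\psi$-bounded maps $\gamma_0$ with $\psi\gamma_0\leq\psi$. We treat the two summands of $A^{**}$ separately and add the results.

\emph{The summand $N$.} By semidiscreteness and convexity, there is a net of normal ucp maps $\beta\alpha\colon N\to B\to N$, with $B$ finite-dimensional, that tends to the identity point-weak* and satisfies $\|\psi\beta\alpha-\psi\|\to0$. Perturbing $\beta$, we may assume that $\psi\beta$ is faithful on $B$. Let $\eta$ be the positive part of $\psi\beta\alpha-\psi$. By Sakai's Radon--Nikodym theorem \cite[1.24.3]{Sak}, $\psi=(\psi+\eta)(h\cdot h)$ for some $h\in N$ with $0\leq h\leq1$. The map $\gamma_0=\beta\alpha(h\cdot h)$ satisfies $\psi\gamma_0\leq\psi$, and it is $\psi$-bounded with $g=\psi\beta$. If $f\in N_*$ and $0\leq f\leq C\psi$, then
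\[
f\beta\alpha((1-h)^2)\leq C(\psi+\eta)(1-h^2)=C\|\eta\|\to0 .
\]
By the Cauchy--Schwarz inequality, $f\gamma_0(x)-f\beta\alpha(x)\to0$ for $x\in N$. Such $f$ span a dense subspace of $N_*$, so $\gamma_0$ tends to the identity point-weak*.

\emph{The summand $(1-z)A^{**}$.} Here $\psi$ vanishes, so only $\psi$-boundedness is needed. By nuclearity, $\mathrm{id}_A$ is a point-norm limit of ucp composites $\beta\alpha$ through matrix algebras $M_l$. Consider the state $\hat\alpha$ of $M_l(A)$ from the proof of Lemma \ref{excision}. It is a weak* limit of normal states of $M_l(N)$. As $\tr\otimes\psi$ is faithful on $M_l(N)$, it is also a weak* limit of states dominated by multiples of $\tr\otimes\psi$. These correspond to cp maps $\alpha'\colon A\to M_l$ with $\tr\,\alpha'\leq C\psi$ for some $C$, and $\alpha'\to\alpha$ pointwise. The maps $(1-z)\beta\alpha'$ are as required. This proves the claim.

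Fix $t>0$. A cp map $B\to A^{**}$ is a point-weak* limit of cp maps $B\to A$. By the claim and \eqref{order}, $\mathrm{id}_A$ lies in the point-weak closure of the set of $\psi$-bounded maps $\gamma_0\colon A\to A$ with $\psi\gamma_0\leq(1+t)\psi$. This set is convex, so it contains a map $\gamma_0$ with $\|\gam_0(a)-a\|<t$ for $a\in F\cup\{1\}$. By \eqref{order} again, there is a weak* neighbourhood $\cN$ of $\psi$ such that $\phi\gamma_0\leq(1+2t)\psi$ for all $\phi\in\cN$. Given such a $\phi$, put
\[
\gamma_1=\frac{\gamma_0}{1+2t},\qquad\chi=\psi-\phi\gamma_1,\qquad d=1-\gamma_1(1).
\]
Then $\chi\geq0$, the element $d$ is positive and invertible, $\|d\|\leq3t$, and $\chi(1)=\phi(d)>0$. The map $\gamma=\gamma_1+\chi(1)^{-1}\chi(\cdot)d$ is ucp and $\phi\gamma=\psi$. It is within $\delta$ of the identity on $F$ if $t$ was chosen small enough.
\end{proof}

\begin{lemma}\label{imitate}
Let $A$ be simple and nuclear, and suppose that $M=\pi(A)''$ is properly infinite.
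\begin{enumerate}
\item Every ucp map $\Theta\colon A\to M$ is a point-norm limit of maps $\pi^V$ with $V\in M$ an isometry.
\item For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $F\subseteq U(A)$ be finite, and let $\Theta\colon A\to M$ be ucp with $\|\Theta(a)-\pi(a)\|<\delta$ for $a\in F$. Then $\Theta$ is a point-weak* limit of maps $\pi^w$, where $w=e^{ik_1}e^{ik_2}$, $k_j\in A_\sa$, and $\|[k_j,a]\|<\epsilon$ for $a\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By nuclearity we may assume that $\Theta=\beta\alpha$ factors through $M_l$ by ucp maps. The algebra $A$ is infinite-dimensional, so Lemma \ref{excision} applies to $\pi(A)\subseteq M$. With $X$ from that lemma and $Y$ from \eqref{choi}, $\pi^{XY}$ approximates $\Theta$. In particular $XY$ is close to an isometry.

(ii) If $\sigma\colon A\to M$ is a homomorphism, $V$ is an isometry and $a$ is a unitary, then
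\begin{equation}\label{comm}
\|\pi(a)V-V\sigma(a)\|^2\leq2\|\pi^V(a)-\sigma(a)\| .
\end{equation}
By (i), it suffices to treat $\Theta=\pi^V$ with $V$ an isometry. Then $\|[V,\pi(a)]\|\leq\sqrt{2\delta}$ for $a\in F$. We shall show that $V$ is a strong limit of unitaries $\pi(w)$ with $w$ as in the statement.

Choose isometries $s_1,s_2,\ldots\in M$ with $\sum_ns_ns_n^*=1$. Apply (i) and \eqref{comm} to the homomorphism $\sigma=\sum_ns_n\pi(\cdot)s_n^*$. We get an isometry $S$ such that the isometries $t_n=Ss_n$ satisfy $\|[t_n,\pi(a)]\|\leq\sqrt{2\delta}$ for $a\in F$. Their ranges are orthogonal, so $t_nt_n^*\to0$ strongly. Suppressing the index $n$, put
\[
p=1-t_nt_n^*,\quad y=t_np,\quad x=pVp,\quad X=xy^*+yx^*,\quad Y=y+y^* .
\]
Then $y^*y=p$ and $py=0$, and $X,Y$ are self-adjoint contractions. Consider
\[
U=e^{i\arcsin X}e^{-i\arcsin Y}.
\]
We have $e^{-i\arcsin Y}p=-iy$, $Xy=x$ and $X^2y=yx^*x$. Since $e^{i\arcsin X}=(1-X^2)^{1/2}+iX$, it follows that
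\[
Up=x-iy(p-x^*x)^{1/2}.
\]
As $n\to\infty$ we have $p\to1$, $x\to V$ and $x^*x\to1$ strongly. Hence $U\to V$ strongly.

The elements $X$ and $Y$ are fixed $*$-polynomials in $V$ and $t_n$, and $\arcsin$ is a uniform limit of polynomials on $[-1,1]$. So if $\delta$ is small enough, depending only on $\epsilon$, both $h=\arcsin X$ and $h=-\arcsin Y$ satisfy $\|[h,\pi(a)]\|<\epsilon/2$ for $a\in F$.

It remains to move such an $h$ into $A$. Regard $M$ as a direct summand of $A^{**}$, so that $h\in A^{**}$ and $\|[h,a]\|<\epsilon/2$ for $a\in F$. Apply Goldstine's theorem to the graph of $k\mapsto([k,a])_{a\in F}$ on $A_\sa$, with a suitably weighted maximum norm. It shows that $h$ lies in the weak* closure of
\[
\{k\in A_\sa:\|k\|\leq2,\ \|[k,a]\|\leq\epsilon/2\text{ for }a\in F\}.
\]
This set is convex, so $h$ is also in its strong closure. Thus $e^{ih}$ is a strong limit of unitaries $\pi(e^{ik})$ with $k$ in this set.
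\end{proof}

\begin{theorem}\label{thmC}
Let $A$ be a simple, separable, unital, nuclear C*-algebra, and let $\phi$ be a state such that $\pi_\phi(A)''$ is properly infinite. Then for every separating state $\psi$ there is $\rho\in\AEnd(A)$ such that
\[
\psi=\phi\circ\rho .
\]
If $\phi$ is itself separating, then $\{\phi\circ\rho:\rho\in\AEnd(A)\}$ is exactly the set of separating states.
\end{theorem}
\begin{proof}
Put $\pi=\pi_\phi$ and $M=\pi(A)''$. Let $(F_n)$ be an increasing sequence of finite subsets of $U(A)$ whose union has dense span. Let $\delta_n$ be given by Lemma \ref{imitate} (ii) for $\epsilon=2^{-n}$. Let $\cN_n$ be given by Lemma \ref{correct} for $F_n$ and $\delta_n$. We may assume that the $\cN_n$ decrease and form a base of open neighbourhoods of $\psi$.

We construct unitaries $w_n\in A$ such that $\phi_n=\phi(w_n^*\cdot w_n)$ lies in $\cN_n$. Lemma \ref{imitate} (i) for $\Theta=\psi(\cdot)1$, together with Lemma \ref{partial} and Kaplansky's theorem, provides $w_1\in\exp(iA_\sa)$. Suppose that $w_n$ is given. By Lemma \ref{correct} there is a ucp map $\gamma$ with $\phi_n\gamma=\psi$ and $\|\gamma(a)-a\|<\delta_n$ for $a\in F_n$. The state $\phi_n$ is normal on $M$. So Lemma \ref{imitate} (ii), applied to $\Theta=\pi\gamma$, gives $w=e^{ik_1}e^{ik_2}$ with $\phi_n(w^*\cdot w)\in\cN_{n+1}$ and $\|[k_j,a]\|<2^{-n}$ for $a\in F_n$. Put $w_{n+1}=ww_n$. Now \eqref{limit} defines $\rho\in\AEnd(A)$, and $\phi\rho=\lim_n\phi_n=\psi$.

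If $\phi$ is separating, its normal extension is faithful on $M$, and hence on $\pi\rho(A)''$. The latter algebra is then isomorphic to $\pi_{\phi\rho}(A)''$, and $\phi\rho$ is separating.
\end{proof}

On a simple unital C*-algebra without tracial states, every state is more mixed than every other \cite{ART}. Whether this can be witnessed exactly by endomorphisms is a question of nuclearity.

\begin{theorem}\label{thmD}
Let $A$ be a simple, separable, unital C*-algebra without tracial states. The following are equivalent:
\begin{enumerate}
\item $A$ is nuclear.
\item For any two separating states $\phi,\psi$ there is $\rho\in\AEnd(A)$ with $\psi=\phi\circ\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every representation of $A$ generates a properly infinite von Neumann algebra, so (i)$\Rightarrow$(ii) follows from Theorem \ref{thmC}.

Assume (ii). Let $\pi$ be a cyclic representation on $H$, and put $M=\pi(A)''$. Let $\phi=f\pi$, where $f$ is a faithful normal state of $M$. Let $\psi$ be the state given by an injective density operator in an irreducible representation. Both states are separating, so $\psi=\phi\rho$ for some $\rho\in\AEnd(A)$. Since $f$ is faithful, $\pi\rho(A)''\cong\pi_\psi(A)''$ is a type I factor. It commutes with $M'$. Moreover $\pi\rho$ is a point-norm limit of conjugates of $\pi$ by unitaries of $M$. Hence, for $a_i\in A$ and $y_i\in M'$,
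\[
\Big\|\sum_i\pi(a_i)y_i\Big\|=\Big\|\sum_i\pi\rho(a_i)y_i\Big\|\leq\Big\|\sum_ia_i\otimes y_i\Big\|_{\min}.
\]
Extend the resulting representation of $A\otimes_{\min}M'$ to a ucp map on $A\otimes_{\min}B(H)$. Its restriction to $1\otimes B(H)$ is a conditional expectation onto $\pi(A)'=M'$. So $M'$, and therefore $M$, is injective. As $\pi$ was an arbitrary cyclic representation, $A$ is nuclear.
\end{proof}

When $A$ has a tracial state $\tau$, Theorem \ref{thmC} carries every state with properly infinite GNS representation exactly to $\tau$. For the remaining states we have only the approximate result of Theorem \ref{thmB}.

\begin{question}
Let $A$ be simple, nuclear and infinite-dimensional, with at least one tracial state. Given a state $\phi$, is there $\rho\in\AEnd(A)$ such that $\phi\circ\rho$ is tracial?
\end{question}

\begin{question}
Which non-nuclear C*-algebras satisfy condition (i) of Theorem \ref{thmB}?
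\end{question}

\end{document}
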